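\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Rationalized Lagrangian submanifolds]
{Rationalized Lagrangian submanifolds\\ and their Galois symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fukaya and Fukaya--Oh--Ohta--Ono
that the Fukaya category of Bohr--Sommerfeld rational Lagrangian
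submanifolds is defined over the Novikov field with rational exponents and
carries a Galois action. We let the exponent of the Novikov variable rotate
the pre-quantum circle bundle. Both assertions then follow from one holonomy
identity, with no choice of bases and no inductive limit of categories.
We also discuss an anchored version.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The structure constants of Lagrangian Floer theory are series
$\sum a_iT^{\lambda_i}$ whose exponents are areas of pseudo-holomorphic
polygons. In the situation studied by Floer \cite{Flo88} these sums are
finite. In general they are not, and one works over a completed ring of the
kind introduced by Novikov \cite{Nov81}. The universal Novikov ring of
\cite{FOOO09} admits all real exponents, so that it can serve all Lagrangian
submanifolds at once.

When the symplectic class is rational, one would like to use only rational
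exponents. The resulting field $\Lambda^{\rm rat}$ has an action of
$\widehat\Z$, which in mirror symmetry corresponds to monodromy around a
degenerate fiber. Fukaya \cite{Fuk03} discovered that this symmetry lifts to
Floer theory.

Let $(M,\omega)$ be a closed connected symplectic manifold with
$[\omega]\in H^2(M;\Q)$. Fix a positive integer $m$ for which $m[\omega]$ is
integral, and a \emph{pre-quantum bundle}: a Hermitian line bundle $\CP$ with
a unitary connection of curvature $2\pi\sqrt{-1}\,m\omega$. Let $P$ be its
unit circle bundle. For $\lambda\in\R$ we denote by
\[
R_\lambda:P\to P,\qquad R_\lambda(q)=e^{2\pi\sqrt{-1}\,m\lambda}q,
\]
the \emph{rotation} by $\lambda$. The restriction of $P$ to a Lagrangian
submanifold $L$ is flat. One calls $L$ \emph{BS-rational} (Bohr--Sommerfeld
rational) if the holonomy group of $P|_L$ is finite, and \emph{BS
$N$-rational} if it consists of rotations by elements of $\frac1N\Z$.

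\begin{defn}\label{def:rat}
Let $\Gamma\subset\R$ be a subgroup containing $\frac1m\Z$. A
\emph{$\Gamma$-rationalization} of $L$ is a subset $S\subset P|_L$ which is
preserved by parallel transport in $L$, and each of whose fibers is one orbit
of $\{R_g\mid g\in\Gamma\}$.
\end{defn}

This is a reformulation of the notion used in \cite{Fuk03,FOOO10}; see
Subsection \ref{subsec:rot}. We prove the following two theorems, which are
Theorems 1.2 and 1.3 of \cite{FOOO10}. As in that paper, distinct Lagrangian
submanifolds are assumed to intersect transversally.

\begin{thm}\label{thm:main}
Suppose $c_1(M)=0$. There is a filtered $A_\infty$ category
$\mathcal Fuk_{\rm rat}(M,\omega)$ over $\Lambda^{\rm rat}$ with objects
$(L,\CL,sp,b,s,S)$. Here $L$ is a BS-rational Lagrangian submanifold with
vanishing Maslov class, $\CL$ a flat $U(1)$ bundle on $L$ with finite
holonomy, $sp$ a spin structure, $b$ a bounding cochain over
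$\Lambda^{\rm rat}$, $s$ a $\Z$-grading, and $S$ a $\Q$-rationalization.

The group $m\widehat\Z$ acts on this category by strict
filtration-preserving automorphisms, which are semilinear for its Galois
action on $\Lambda^{\rm rat}$. The element $m$ replaces $\CL$ by
$\CL\otimes\CP|_L$ and $b$ by its Galois conjugate.
\end{thm}

\begin{thm}\label{thm:N}
Let $N$ be a positive multiple of $m$, with no assumption on $c_1(M)$. There
is a filtered $A_\infty$ category $\mathcal Fuk_N(M,\omega)$ over
$\C[[T^{1/N}]][T^{-1}][e,e^{-1}]$ with objects $(L,\CL,sp,b,S)$. Here $L$ is
BS $N$-rational, the holonomies of $\CL$ are $N$-th roots of unity, and $S$ is
a $\frac1N\Z$-rationalization. Its morphism modules are the Floer cochain
modules over this ring, and $m\Z/N\Z$ acts on it semilinearly.
\end{thm}

Theorem \ref{thm:main} was stated in \cite{Fuk03} and proved there for
$\fm_0$ and $\fm_1$. The higher operations were treated in
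\cite[Section 10]{FOOO10}, in three stages. First, for each $N$, the generator
at an intersection point $p$ is rescaled by a chosen power $T^{c_N(p)}$, and
the corrected areas are shown to be rational. Next the rescalings for
different $N$ are compared, in order to form an inductive limit of categories.
Finally an action of $m\Z/N\Z$ is defined at each level, with a reference to
\cite{Fuk03} for its compatibility, and is passed to the limit.

We replace these stages by one observation. Call a monomial $T^\lambda x$ in
the ordinary Floer complex of $(L_0,L_1)$ \emph{rational} if $R_\lambda$
carries $S_0$ onto $S_1$. Such a monomial comes with an isomorphism
$S_0\to S_1$, namely $R_\lambda$ itself. Around a polygon these isomorphisms
compose in the same way as the powers of $T$ multiply (Lemma \ref{lem:key}).
Hence the rational monomials span a subcategory. For the same reason, tensoring
each monomial with the map that $R_\lambda$ induces on an associated line
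bundle is a functor. This functor is the Galois action. The argument works for
every $\Gamma$, and the two theorems are the cases $\Gamma=\Q$ and
$\Gamma=\frac1N\Z$.

The only result of Floer theory that we quote is the existence of the ordinary
Fukaya category (Theorem \ref{thm:input}), which is also assumed in
\cite{FOOO10}. It involves no rationality and no group action.
Sections \ref{sec:nov} and \ref{sec:ainf} fix notation, and the whole proof is
in Section \ref{sec:galois}. Section \ref{sec:anchor} is an independent
complement on anchors.

The use of the pre-quantum bundle, the relation between its holonomy and area,
and the twist $\CL\mapsto\CL\otimes\CP|_L$ all come from \cite{Fuk03}.
Parallel multisections of $P|_L$ also appear in the work of Seidel
\cite{Sei15}. Viewing the Novikov exponent as a translation in an extra
direction is an idea of Tamarkin \cite{Tam15}; see also \cite{IK23}.
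Kuwagaki, Petr and Shende \cite{KPS24} use rational rotations of Legendrian
lifts to $P$, together with an inductive limit over denominators, to recover
the Fukaya category from contact geometry. Our contribution is to define both
the subcategory and the action directly by rotations, so that one identity
verifies both.

\section{Novikov rings}\label{sec:nov}

For a subgroup $\Gamma\subset\R$ we put
\[
\Lambda^\Gamma=\Big\{\sum_i a_iT^{\lambda_i}\ \Big|\
a_i\in\C,\ \lambda_i\in\Gamma,\ \lambda_i\to\infty\Big\}.
\]
We write $\Lambda=\Lambda^\R$ and $\Lambda^{\rm rat}=\Lambda^\Q$. Note that
$\Lambda^{\frac1N\Z}=\C[[T^{1/N}]][T^{-1}]$. For a complex vector space $V$,
the module $V\widehat\otimes\Lambda^\Gamma$ consists of such series with
$a_i\in V$. The valuation $v$ of a series is its least exponent. It defines the
filtration and the topology.

A character $\chi:\Gamma\to U(1)$ acts on $\Lambda^\Gamma$ by the continuous
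$\C$-algebra automorphism $T^g\mapsto\chi(g)T^g$. The Galois action of
$a\in\widehat\Z$ on $\Lambda^{\rm rat}$ is given by the character
\begin{equation}\label{eq:chia}
\chi_a(g)=e^{2\pi\sqrt{-1}\,ag},\qquad g\in\Q .
\end{equation}
To evaluate it, choose $n>0$ with $ng\in\Z$ and replace $a$ by any integer
congruent to it modulo $n$. If $a\in m\widehat\Z$, then $\chi_a$ is trivial on
$\frac1m\Z$.

\begin{rem}\label{rem:e}
The variable $e$ of \cite{FOOO10} has degree $2$ and only records degrees.
A $\Z$-graded category does not need it, and it can be adjoined by extension
of scalars. A $\Z/2$-graded category over $\Lambda^\Gamma$ gives a $\Z$-graded
one over $\Lambda^\Gamma[e,e^{-1}]$: place a copy of $C^{d\bmod 2}$ in each
degree $d$, and let $e$ be the identity from degree $d$ to degree $d+2$.
We therefore omit $e$ from now on.
\end{rem}

\section{Polygons and $A_\infty$ structure}\label{sec:ainf}

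\subsection{Parallel transport around a polygon}

Lagrangian submanifolds are closed and connected. A \emph{polygon} with
boundary on $(L_0,\dots,L_k)$, $k\ge0$, is a piecewise smooth map $u:D^2\to M$
with boundary points $z_0,\dots,z_k$ in clockwise order, such that the arc from
$z_i$ to $z_{i+1}$ is mapped to $L_i$. Here $z_{k+1}=z_0$. Its corners are
$p_i=u(z_i)$, and its area is $\omega(u)=\int u^*\omega$. A stable map with
disc or sphere bubbles is regarded as a polygon, by composing it with a map
from $D^2$ that collapses arcs and circles to the nodes.

Let $E_i$ be a flat bundle on $L_i$, and let $\tau_i$ be its parallel transport
along the $i$-th arc. For maps $f_i:(E_{i-1})_{p_i}\to(E_i)_{p_i}$ we put
\begin{equation}\label{eq:Pi}
\Pi_u(f_k,\dots,f_1)=\tau_k\,f_k\,\tau_{k-1}\cdots\tau_1\,f_1\,\tau_0\ :\
(E_0)_{p_0}\to(E_k)_{p_0}.
\end{equation}
For tensor products of flat line bundles we clearly have
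\begin{equation}\label{eq:tensor}
\Pi_u(f_k\otimes f'_k,\dots,f_1\otimes f'_1)
=\Pi_u(f_k,\dots,f_1)\otimes\Pi_u(f'_k,\dots,f'_1).
\end{equation}

\subsection{The ordinary Fukaya category}

A \emph{filtered $A_\infty$ category} over $\Lambda^\Gamma$ has complete
filtered graded $\Lambda^\Gamma$-modules of morphisms, and multilinear
operations $\fm_k$ ($k\ge1$) of degree $2-k$. These satisfy the $A_\infty$
relations and $v(\fm_k(x_k,\dots,x_1))\ge\sum v(x_i)$. A \emph{curved} one also
has a term $\fm_0$ of positive valuation.

Fix a collection $\mathbb L$ of mutually transversal Lagrangian submanifolds
to which the standard construction applies. It is countable in \cite{Fuk02}
and finite in \cite{Fuk25,AFOOO}; our argument puts no further condition on it.
A \emph{brane} $X$ is an oriented spin $L\in\mathbb L$ with a flat unitary line
bundle $\CL$. When $c_1(M)=0$ we may also require a grading. We put
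\[
C(X_0,X_1)=\Omega\big(L_0\cap L_1;\Hom(\CL_0,\CL_1)\big)\,\widehat\otimes\,\Lambda ,
\]
where $\Omega$ denotes differential forms. The usual degree shifts and
orientation lines do not depend on the $\CL_i$, and we suppress them.

The following result is \cite[Theorem 4.17]{Fuk02}, with the holonomy weights
of \cite[(3.28)]{Fuk02}, and rests on \cite{FOOO09}. We state it in the de Rham
model, for which see \cite{Fuk25,AFOOO}.

\begin{thm}\label{thm:input}
The branes and the modules $C(X_0,X_1)$ form a curved filtered $A_\infty$
category over $\Lambda$. It is $\Z/2$-graded in general, and $\Z$-graded for
graded branes. Apart from the term $\pm d$ in $\fm_1$, its operations are
$\fm_k=\sum_BT^{\omega(B)}\fm_B$, where
\begin{equation}\label{eq:mB}
\fm_B(x_k,\dots,x_1)=\pm(\ev_0)_!\,\Pi(\ev_k^*x_k,\dots,\ev_1^*x_1).
\end{equation}
Here $B$ runs over the homotopy classes of polygons, $\ev_i$ is evaluation at
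the $i$-th corner on the moduli space $\CM(B)$ of stable pseudo-holomorphic
polygons, and $(\ev_0)_!$ is virtual integration along the fiber. At
$u\in\CM(B)$, the map $\Pi$ multiplies the forms and applies $\Pi_u$ to their
coefficients. The moduli spaces, their perturbations and the signs are
independent of the flat bundles.
\end{thm}

When consecutive Lagrangian submanifolds are distinct, \eqref{eq:mB} is the
familiar count of rigid polygons weighted by holonomy. The flat bundles play no
role in the proof of the $A_\infty$ relations, because $\Pi_u$ is parallel in
$u$ and compatible with gluing of polygons.

\subsection{Bounding cochains}\label{subsec:b}

In a curved filtered $A_\infty$ category, a \emph{bounding cochain} of an
object is an endomorphism $b$ of degree one with $v(b)>0$ and
$\sum_{k\ge0}\fm_k(b,\dots,b)=0$. Objects equipped with bounding cochains form
a filtered $A_\infty$ category without curvature \cite{Fuk02,FOOO09}, whose
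operations are
\begin{equation}\label{eq:mb}
\fm_k^{\vec b}(x_k,\dots,x_1)=\sum_{n_0,\dots,n_k\ge0}
\fm_{k+n_0+\dots+n_k}\big(b_k^{\otimes n_k},x_k,\dots,x_1,b_0^{\otimes n_0}\big).
\end{equation}

\section{Reduction of coefficients and the Galois action}\label{sec:galois}

Throughout this section $\Gamma$ is a group with
$\frac1m\Z\subset\Gamma\subset\R$.

\subsection{Rotations and rationalizations}\label{subsec:rot}

A $\Gamma$-rationalization is determined by its fiber over one point. It exists
exactly when the holonomy of $P|_L$ consists of rotations by elements of
$\Gamma$. For $\Gamma=\frac1N\Z$ this is BS $N$-rationality. For $\Gamma=\Q$ it
is BS-rationality, since $\pi_1(L)$ is finitely generated.

In \cite{FOOO10} an $N$-rationalization is a parallel unit section $\sigma$ of
$\CP^{\otimes N/m}|_L$. These correspond bijectively to our
$\frac1N\Z$-rationalizations, by $S=\{q\mid q^{\otimes N/m}=\sigma\}$. Every
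$\Q$-rationalization is the $\Q$-orbit of such an $S$ for some $N$. Two
sections give the same $\Q$-orbit exactly when they have a common tensor power,
which is the identification made in the inductive limit of \cite{FOOO10}.

All that we need about $P$ is the following identity.

\begin{lem}\label{lem:key}
Take $E_i=P|_{L_i}$ in \eqref{eq:Pi}. For every polygon $u$ and all real
$\lambda_1,\dots,\lambda_k$,
\[
\Pi_u(R_{\lambda_k},\dots,R_{\lambda_1})=R_{\lambda_1+\dots+\lambda_k+\omega(u)}.
\]
\end{lem}

\begin{proof}
Rotations commute with parallel transport, so the left hand side equals
$R_{\lambda_1+\dots+\lambda_k}\,\tau_k\cdots\tau_0$. The product
$\tau_k\cdots\tau_0$ is the holonomy of $u^*\CP$ clockwise around
$\partial D^2$. By Stokes' theorem it is multiplication by
$\exp(2\pi\sqrt{-1}\,m\,\omega(u))$.
\end{proof}

\subsection{The rational subcategory}

From now on each brane $X_i$ carries a $\Gamma$-rationalization $S_i$. A
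\emph{monomial} of $C(X_0,X_1)$ is an element $T^\lambda x$, where $x$ is a
form on one component $Z$ of $L_0\cap L_1$. Every morphism is uniquely a
convergent sum of nonzero monomials with distinct pairs $(\lambda,Z)$.

\begin{defn}
The monomial $T^\lambda x$ is \emph{rational} if $R_\lambda(S_0|_Z)=S_1|_Z$.
We denote by $C^\Gamma(X_0,X_1)\subset C(X_0,X_1)$ the closed span of the
rational monomials, with the induced grading and filtration.
\end{defn}

It suffices to check this condition at one point of $Z$, because parallel
transport in $Z$ preserves $S_0$ and $S_1$ and commutes with $R_\lambda$. At
one point we are comparing two $\Gamma$-orbits in a circle. So the allowed
exponents $\lambda$ form a coset $c_Z+\Gamma$, and
\begin{equation}\label{eq:module}
C^\Gamma(X_0,X_1)=\bigoplus_Z\,T^{c_Z}\,
\Omega\big(Z;\Hom(\CL_0,\CL_1)\big)\,\widehat\otimes\,\Lambda^\Gamma .
\end{equation}
This is the Floer cochain module over $\Lambda^\Gamma$, and extension of
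scalars to $\Lambda$ recovers $C(X_0,X_1)$. For $X_0=X_1$ the coset is $\Gamma$
itself. The rescaled generators of \cite{FOOO10} amount to a choice of the
representatives $c_Z$, which we shall not use.

\begin{prop}\label{prop:closed}
The operations $\fm_k$, $k\ge0$, preserve the modules $C^\Gamma$.
\end{prop}

\begin{proof}
By multilinearity and continuity we may take the inputs to be rational
monomials $T^{\lambda_i}x_i$, supported on components $Z_i$. The term $\pm d$
changes neither the exponent nor the component. A class $B$ contributes only if
its corners $p_1,\dots,p_k$ lie in $Z_1,\dots,Z_k$. It then contributes the
monomial
\begin{equation}\label{eq:out}
T^\lambda\,\fm_B(x_k,\dots,x_1),\qquad
\lambda=\lambda_1+\dots+\lambda_k+\omega(B),
\end{equation}
on the component $Z_0$ containing $p_0$. Let $u$ be a polygon in the class $B$.
Each $\tau_i$ preserves $S_i$, and each $R_{\lambda_i}$ carries $S_{i-1}$ onto
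$S_i$ at $p_i$. Hence $\Pi_u(R_{\lambda_k},\dots,R_{\lambda_1})$ carries $S_0$
onto $S_k$ at $p_0$. By Lemma \ref{lem:key} this map is $R_\lambda$. So
\eqref{eq:out} is rational.
\end{proof}

\subsection{The action of characters}

Let $\chi:\Gamma\to U(1)$ be a character which is trivial on $\frac1m\Z$. A
rationalization $S$ of $L$ is a flat principal bundle with discrete structure
group $\Gamma/\frac1m\Z$. It therefore has an associated flat unitary line
bundle
\[
S^\chi=(S\times\C)\big/\big((R_gq,z)\sim(q,\chi(g)z),\ g\in\Gamma\big).
\]
If $R_\lambda$ carries $S_0|_Z$ onto $S_1|_Z$, it induces a parallel
isomorphism
\[
r_\lambda:S_0^\chi|_Z\to S_1^\chi|_Z,\qquad r_\lambda[q,z]=[R_\lambda q,z].
\]
By definition,
\begin{equation}\label{eq:semi}
r_{\lambda+g}=\chi(g)\,r_\lambda\qquad(g\in\Gamma).
\end{equation}

\begin{defn}
Let $\chi X$ be the brane obtained from $X$ by replacing $\CL$ with
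$\CL\otimes S^\chi$ and keeping all other data. We define
$\chi_*:C^\Gamma(X_0,X_1)\to C^\Gamma(\chi X_0,\chi X_1)$ one monomial at a
time, by
\begin{equation}\label{eq:action}
\chi_*(T^\lambda x)=T^\lambda\,(x\otimes r_\lambda).
\end{equation}
\end{defn}

The map $\chi_*$ is a $\C$-linear bijection which preserves degrees and
valuations. By \eqref{eq:semi} it is semilinear:
$\chi_*(T^g\xi)=\chi(g)T^g\chi_*(\xi)$ for $g\in\Gamma$.

\begin{prop}\label{prop:equiv}
We have $\fm_k(\chi_*\xi_k,\dots,\chi_*\xi_1)=\chi_*\fm_k(\xi_k,\dots,\xi_1)$
for all $k\ge0$.
\end{prop}

\begin{proof}
We keep the notation of the preceding proof and take
$\xi_i=T^{\lambda_i}x_i$. The term $\pm d$ commutes with $\chi_*$ because the
maps $r_{\lambda_i}$ are parallel. For every polygon $u$ in the class $B$,
Lemma \ref{lem:key} is an identity between maps $(S_0)_{p_0}\to(S_k)_{p_0}$.
On the associated line bundles it becomes
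\[
\Pi_u(r_{\lambda_k},\dots,r_{\lambda_1})=r_\lambda(p_0).
\]
So by \eqref{eq:tensor}, tensoring each $x_i$ with $r_{\lambda_i}$ tensors the
integrand of \eqref{eq:mB} with $\ev_0^*r_\lambda$. The moduli space is
unchanged, and a section pulled back by $\ev_0$ can be taken out of
$(\ev_0)_!$. Therefore
\[
\fm_B(x_k\otimes r_{\lambda_k},\dots,x_1\otimes r_{\lambda_1})
=\fm_B(x_k,\dots,x_1)\otimes r_\lambda .
\]
Multiplying by $T^\lambda$ and summing over $B$ gives the assertion.
\end{proof}

It remains to check the group law. The parallel isomorphism
\begin{equation}\label{eq:law}
S^{\chi'}\otimes S^{\chi}\cong S^{\chi\chi'},\qquad
[q,z']\otimes[q,z]\mapsto[q,zz'],
\end{equation}
takes the tensor product of the maps $r_\lambda$ for $\chi'$ and $\chi$ to the
map $r_\lambda$ for $\chi\chi'$. For the trivial character, $[q,z]\mapsto z$
trivializes $S^\chi$ and takes $r_\lambda$ to $1$. Under these identifications
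$\chi_*\chi'_*=(\chi\chi')_*$ and $1_*=\mathrm{id}$.

To make these equalities literal, fix a base point on each $L$ and a point
$q_S$ over it in each $S$. Frame every flat line bundle at the base point,
using $[q_S,1]$ for $S^\chi$. Framed flat bundles with the same holonomy are
uniquely isomorphic, and we regard them as equal. The identifications above
preserve frames, so they become identities. The characters of
$\Gamma/\frac1m\Z$ then act strictly.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:N}}

By Proposition \ref{prop:closed}, the rationalized branes and the modules
$C^\Gamma$ form a curved filtered $A_\infty$ category over $\Lambda^\Gamma$.
Indeed, the $A_\infty$ relations and the filtration inequality are inherited
from Theorem \ref{thm:input}. Equipping the objects with bounding cochains
$b\in C^\Gamma(X,X)$ as in Subsection \ref{subsec:b} removes the curvature.

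By Proposition \ref{prop:equiv} and continuity, $\chi_*$ takes bounding
cochains of $X$ to bounding cochains of $\chi X$ and intertwines the operations
\eqref{eq:mb}. Thus the characters of $\Gamma/\frac1m\Z$ act on the resulting
category by
\[
(X,b)\mapsto(\chi X,\chi_*b)
\]
and \eqref{eq:action}. By \eqref{eq:semi}, if $b=\sum T^gb_g$ then
$\chi_*b=\sum\chi(g)T^gb_g$ is the Galois conjugate of $b$.

For Theorem \ref{thm:main}, take $\Gamma=\Q$, use graded branes, and let
$a\in m\widehat\Z$ act through the character $\chi_a$ of \eqref{eq:chia}. Each
$L$ is BS-rational, so $S^\chi$ has finite holonomy. Hence the full subcategory
of objects whose $\CL$ has finite holonomy is invariant. This subcategory is
$\mathcal Fuk_{\rm rat}(M,\omega)$. For $a=m$, the map $[q,z]\mapsto zq$
identifies $S^{\chi_m}$ with $\CP|_L$, as claimed.

For Theorem \ref{thm:N}, take $\Gamma=\frac1N\Z$, use $\Z/2$-graded branes, and
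let $a\in m\Z/N\Z$ act through $\chi_a|_\Gamma$. These characters take values
in the $N$-th roots of unity, so the condition on $\CL$ is preserved. The
morphism modules are \eqref{eq:module}, and Remark \ref{rem:e} restores the
variable $e$. \qed

\begin{rem}\label{rem:limit}
As in \cite{FOOO10}, we have written the operations directly as
correspondences. In the virtual theory, \eqref{eq:mB} is first constructed
below each energy level, and the levels are then joined along
pseudo-isotopies \cite{Fuk10,Fuk25}. The correction terms are iterated
integrals, over the isotopy parameter, of compositions of operators of the form
$T^{\omega(B)}\fm_B$ for parametrized families of polygons. The proofs of
Propositions \ref{prop:closed} and \ref{prop:equiv} apply to each such
operator, since they hold for any family of polygons. Their conclusions pass to
sums, compositions and integrals, so they hold for the corrected operations too.
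\end{rem}

\section{Anchored version}\label{sec:anchor}

Fix $y\in M$. Following \cite{FOOO10}, an \emph{anchor} of $L$ is a path
$\gamma$ from $y$ to $L$. We treat anchors by lifting to a covering space, an
idea used in \cite{Abo12,She15}.

Let $\varpi:\widetilde M\to M$ be the universal covering, with a fixed point
over $y$. The lift of $\gamma$ ends on a component $\widetilde L$ of
$\varpi^{-1}(L)$. For anchored branes we put
\[
\widetilde C(X_0,X_1)=\Omega\big(\widetilde L_0\cap\widetilde L_1;
\varpi^*\Hom(\CL_0,\CL_1)\big)\,\widehat\otimes\,\Lambda ,
\]
with no support condition. Let $\widetilde\CM(B)$ be the space of lifts to
$\widetilde M$ of elements of $\CM(B)$ whose $i$-th arc lies in
$\widetilde L_i$ for every $i$. We define operations by \eqref{eq:mB}, with
$\widetilde\CM(B)$ in place of $\CM(B)$.

An anchor also determines a $\Gamma$-rationalization whenever one exists: we
transport a fixed $\Gamma$-orbit in $P_y$ along $\gamma$ and then over $L$.

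\begin{thm}\label{thm:anchor}
For any closed connected $(M,\omega)$, the anchored branes and the modules
$\widetilde C$ form a curved filtered $A_\infty$ category over $\Lambda$. Every
bounding cochain of a brane pulls back to a bounding cochain in this category.
When $[\omega]$ is rational, Theorems \ref{thm:main} and \ref{thm:N} hold for
anchored branes, with the rationalizations determined by the anchors.
\end{thm}

\begin{proof}
The domain of a stable polygon is simply connected, so a lift of the polygon is
the same as a lift of its corner $p_0$. Hence $\widetilde\CM(B)$ is an open and
closed subset of the covering $\ev_0^*\widetilde M\to\CM(B)$. It inherits the
Kuranishi structure, orientation and perturbation of $\CM(B)$, and its map
$\ev_0$ is proper. So the operations are defined.

The $A_\infty$ relations of Theorem \ref{thm:input} are obtained by applying
Stokes' formula and the composition formula for correspondences to
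\[
\partial\CM(B)=\bigcup\ \CM(B_1)\times_{L_i\cap L_j}\CM(B_2).
\]
A lift of a broken polygon is precisely a pair of lifts of its two parts which
agree at the node. So the same decomposition holds for $\widetilde\CM$, with
fiber products over $\widetilde L_i\cap\widetilde L_j$. Both formulas are local
on the target of $\ev_0$ and require only that this map be proper. They
therefore give the $A_\infty$ relations for $\widetilde C$.

A disc with boundary on $L$, lifted so that $p_0\in\widetilde L$, has its whole
boundary in $\widetilde L$. Hence $\varpi^*:C(X,X)\to\widetilde C(X,X)$
commutes with all operations and preserves bounding cochains.

Finally, for $x$ supported over a component $Z$ of $L_0\cap L_1$, define
rationality of $T^\lambda x$ and the map $\chi_*$ as before, pulling back
$r_\lambda$ by $\varpi$. The proofs in Section \ref{sec:galois} concern one
polygon at a time, so they apply to $\widetilde\CM(B)$ unchanged.
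\end{proof}

\begin{rem}
A point of $L_0\cap L_1$ is admissible in the sense of \cite{FOOO10} exactly
when it lifts to $\widetilde L_0\cap\widetilde L_1$, because the space of paths
from $\widetilde L_0$ to $\widetilde L_1$ in $\widetilde M$ is connected. The
lift is unique when the stabilizers of $\widetilde L_0$ and $\widetilde L_1$ in
$\pi_1(M,y)$ intersect trivially. For such a transversal pair, $\widetilde C$
is the anchored Floer module of \cite{FOOO10} with coefficients extended to
$\Lambda$. In general we keep all the lifts. We do not treat the variant in
\cite[Theorem 8.14]{FOOO10} whose coefficient ring varies with the pair of
objects; it is not needed for Theorems \ref{thm:main} and \ref{thm:N}.
\end{rem}

\end{document}
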